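\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Cov}{\operatorname{Cov}(\vec\mu,\vec\theta)}
\newcommand{\cc}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Rigid first countable countably compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spaces are $T_1$ throughout. A space is \emph{FCC} if it is regular, first
countable and countably compact. A space with more than one point is
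\emph{$Y$-rigid} if all its continuous maps into $Y$ are constant.
We show that
\begin{itemize}
\item in ZFC there is an $\R$-rigid FCC space, and every FCC space is a
closed subspace of one;
\item if $\square(\lambda)$ holds for arbitrarily large regular $\lambda$,
then for every space $Y$ there is a $Y$-rigid FCC space;
\item it is consistent, relative to infinitely many supercompact cardinals,
that all FCC spaces embed in powers of a single regular space $Y$, so that
none of them is $Y$-rigid.
\end{itemize}
This settles the first countable versions of two problems of Tzannes. The
first has a positive answer and the second, granted the consistency of these
large cardinals, is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Every space considered below is $T_1$.

We say that $X$ is \emph{$Y$-rigid} if $|X|>1$ and every continuous map from
$X$ to $Y$ is constant. We abbreviate ``regular, first countable and countably
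compact'' to \emph{FCC}. Such spaces are sequentially compact, so their class
is closed under countable products, as well as under closed subspaces. A space
is \emph{$\omega$-bounded} if its countable subsets have compact closures.

Regular $\R$-rigid spaces have a long history. Hewitt \cite{Hew} constructed one
in answer to a question of Urysohn, and Herrlich \cite{Her} found a regular
$Y$-rigid space for each $Y$. First countability is no obstacle: Brandenburg
and Mysior \cite{BM} proved that for each Hausdorff $Y$ there is a $Y$-rigid Moore
space. Countable compactness proved harder to arrange. Tzannes \cite{Tz}
built a countably compact $\R$-rigid space that is Hausdorff but not regular,
and he posed the following two problems.

\smallskip
\cite[Problem C65]{Pe} Does there exist a regular (first countable, separable)
countably compact space on which every continuous real-valued function is constant?

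\smallskip
\cite[Problem C66]{Pe} Does there exist, for every Hausdorff space $R$, a regular
(first countable, separable) countably compact space on which every continuous
function into $R$ is constant?

\smallskip
Bardyla and Osipov \cite{BO} answered both positively without the properties in
brackets. Bardyla and Zdomskyy \cite{BZ} dealt with separability: the answer is
yes for C65 and no for C66. First countable examples for C65, which are also
separable, have been constructed only from additional axioms. In \cite{BZ} the
assumption is that $\omega_1=\mathfrak t<\mathfrak b=\mathfrak c$ and there is a
$P_{\mathfrak c}$-point. Bardyla, Nyikos and Zdomskyy \cite{BNZ} weakened this to
$\omega_1<\mathfrak b=\mathfrak s=\mathfrak c$. To our knowledge, no first
countable example for C65 was known in ZFC, and neither answer to the first
countable version of C66 was known to be consistent.

We settle both first countable versions. For C65 the answer is yes
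(Corollary \ref{c:zfc}). For C66 it is yes in $L$ (Corollary \ref{c:L}) and no in a
model obtained from large cardinals (Corollary \ref{c:no}); some large cardinal
hypothesis is necessary for the latter. In that model FCC spaces behave quite
differently from Moore spaces, since they all embed in powers of one regular
space. We do not decide whether C65 has a ZFC example that is first countable and
separable at once, but we reduce this to a question about normality
(Corollary \ref{c:sep}).

Undefined topological notions can be found in \cite{En}, and those concerning
large cardinals in \cite{Ka}. ``Almost all'' means all but finitely many.

\section{Existence of rigid FCC spaces}

The aim of this section is to produce $Y$-rigid FCC spaces, in ZFC for $Y=\R$ and
from square sequences for larger $Y$. We begin with a general lemma which shows
that it is enough to find two points that no map into $Y$ separates.

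The known constructions achieve this reduction by attaching infinitely many
copies of a given space, and countable compactness must then be restored by
adding points. We take a quotient of a countable power instead. Each single
identification is that of the cone used by Herrlich \cite{Her}. The technique of
collapsing a disjoint family of sets of sequences, each with a prescribed last
non-trivial coordinate, is used by Juh\'asz, Soukup and Szentmikl\'ossy
\cite[Lemma 2.1 and Theorem 2.2]{JSS} to obtain connected Hausdorff spaces. Their
sets leave all earlier coordinates free. Ours leave just one free, and this
is what preserves regularity.

\begin{lemma}\label{l:collapse}
Let $a$ and $b$ be distinct points of an FCC space $\Sigma$. There is an FCC space
$X$ such that
\begin{enumerate}[(i)]
\item $X$ is a continuous image of $\Sigma^\omega$ and contains a closed copy of $\Sigma$;
\item $X$ is $Y$-rigid for every space $Y$ such that $h(a)=h(b)$ for all continuous
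$h:\Sigma\to Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z=\Sigma^\omega$ and $\bar b=\seq{b,b,\dots}$. For $n<\omega$ and $w\in\Sigma^n$ let
\[
K_w=\{w\cc\seq{s,a}\cc\bar b : s\in\Sigma\}.
\]
For $z\in K_w$, the last $i$ with $z(i)\ne b$ is $n+1$. So $z$ determines $n$ and $w$,
and the sets $K_w$ are pairwise disjoint. Let $X$ be the quotient of $Z$ obtained by
collapsing each $K_w$ to a point, and let $q:Z\to X$ be the quotient map.

We first show that $q$ is closed. Let $F\subset Z$ be closed and let
$z_i\in q^{-1}[q[F]]$ converge to $z$. Pick $z_i'\in F$ with $q(z_i')=q(z_i)$. Passing to a
subsequence, we may assume that $z_i'\to z'\in F$ and that one of three cases holds.
\begin{itemize}
\item $z_i=z_i'$ for all $i$. Then $z=z'$.
\item $z_i,z_i'\in K_{w_i}$ and the lengths of the $w_i$ tend to infinity. Again $z=z'$.
\item $z_i,z_i'\in K_{w_i}$ and all $w_i$ have the same length $n$. Then
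$z,z'\in K_{z\restriction n}$.
\end{itemize}
In each case $q(z)=q(z')$. As $Z$ is first countable, $q^{-1}[q[F]]$ is closed. In
particular $X$ is $T_1$.

Next, each fibre $K$ of $q$ has closed neighbourhoods $N_i$, $i<\omega$, such that every
open $U\supset K$ contains one of them. This is clear for singletons. If $K=K_w$ with
$w\in\Sigma^n$, split off the $n$th coordinate to write $Z=Z'\times\Sigma$ and
$K=\{p\}\times\Sigma$. Let $N_i=M_i\times\Sigma$, where the $M_i$ form a decreasing base of
closed neighbourhoods of $p$. If there were points in $N_i\setminus U$ for all $i$, a
subsequence of them would converge to a point of $K\setminus U$, which is impossible.

Since $q$ is closed, the sets $q[N_i]$ are closed neighbourhoods of the point $q[K]$, and they
form a base there. Thus $X$ is regular and first countable. It is countably compact because $Z$
is. The closed set $\{\seq s\cc\bar b:s\in\Sigma\}$ misses every $K_w$, so $q$ maps it
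homeomorphically onto a closed subspace of $X$. This proves (i).

Now let $Y$ be as in (ii), let $f:X\to Y$ be continuous, and put $H=f\circ q$. By the assumption
on $Y$, changing one coordinate of $z$ from $a$ to $b$ does not change $H(z)$. Hence for
$w\in\Sigma^{<\omega}$ and $s\in\Sigma$ we have
\[
H(w\cc\seq s\cc\bar b)=H(w\cc\seq{s,a}\cc\bar b)=H(w\cc\seq{b,a}\cc\bar b)=H(w\cc\bar b),
\]
where the middle equality holds because $K_w$ is collapsed. By induction on the length of $w$,
the map $H$ takes the value $H(\bar b)$ on the dense set $\{w\cc\bar b:w\in\Sigma^{<\omega}\}$.
As $Y$ is $T_1$, both $H$ and $f$ are constant.
\end{proof}

To obtain suitable spaces $\Sigma$ we use walks on ordinals. For a set $C$ of ordinals, let
$\acc(C)$ be the set of limit ordinals $\beta<\sup C$ in which $C\cap\beta$ is unbounded.
For regular $\lambda>\omega$, the principle $\square(\lambda)$ asserts that there are clubs
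$C_\alpha\subset\alpha$, for limit $\alpha<\lambda$, such that
\begin{itemize}
\item $C_\beta=C_\alpha\cap\beta$ whenever $\beta\in\acc(C_\alpha)$;
\item there is no \emph{thread}, that is, no club $C\subset\lambda$ with $C_\beta=C\cap\beta$ for
all $\beta\in\acc(C)$.
\end{itemize}
Note that $\square(\omega_1)$ is true in ZFC: take each $C_\alpha$ of order type $\omega$.

The function $r$ below is a variant of Todorcevic's $\rho_2$ from \cite{To}. Properties of this
kind are known, see \cite{To} and Bergfalk and Lambie-Hanson \cite{BL}. We prove the exact
form that we need.

\begin{lemma}\label{l:walk}
If $\square(\lambda)$ holds, then there are $r(\xi,\alpha)\in\omega$, for $\xi\le\alpha<\lambda$, such that
\begin{enumerate}[(1)]
\item for $\alpha\le\alpha'<\lambda$, the function $\xi\mapsto r(\xi,\alpha')-r(\xi,\alpha)$ is locally
constant on $[0,\alpha]$;
\item for every unbounded $S\subset\lambda$ there is $\alpha<\lambda$ for which
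$\{r(\xi,\alpha):\xi\in S\cap\alpha\}$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $\square(\lambda)$-sequence and put $C_{\alpha+1}=\{\alpha\}$. Let $r(\xi,\alpha)=0$ if
$\xi=\alpha$ or $\xi\in\acc(C_\alpha)$, and let
$r(\xi,\alpha)=1+r(\xi,\min(C_\alpha\setminus\xi))$ otherwise.

We claim that for each limit $\beta\le\alpha$ there is $\gamma<\beta$ such that
\begin{equation}\label{e:walk}
r(\xi,\alpha)=r(\beta,\alpha)+r(\xi,\beta)\quad\text{whenever }\gamma<\xi\le\beta.
\end{equation}
We use induction on $\alpha$. If $\beta=\alpha$ or $\beta\in\acc(C_\alpha)$, then
$C_\alpha\cap\beta=C_\beta$, so $r(\xi,\alpha)=r(\xi,\beta)$ for all $\xi\le\beta$, and
$r(\beta,\alpha)=0$. Otherwise $\sup(C_\alpha\cap\beta)<\beta$, and
$r(\xi,\alpha)=1+r(\xi,\min(C_\alpha\setminus\beta))$ for $\sup(C_\alpha\cap\beta)<\xi\le\beta$. The
inductive hypothesis for $\min(C_\alpha\setminus\beta)$ then gives \eqref{e:walk}.

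Item (1) is immediate from \eqref{e:walk}. Suppose that (2) fails. Then there is a least $m<\omega$ for
which we can find unbounded $S,T\subset\lambda$ with $r(\xi,\alpha)\le m$ whenever $\xi\in S$,
$\alpha\in T$ and $\xi<\alpha$.

Assume $m>0$, and let $E$ be the set of limit $\beta<\lambda$ such that $r(\beta,\alpha)>0$ for some
$\alpha\in T$ above $\beta$. If $E$ is not stationary, then $T$ and the set of limit ordinals outside $E$
witness that $0$ works in place of $m$. If $E$ is stationary, then \eqref{e:walk} and Fodor's lemma
give $\gamma<\lambda$ and a stationary $E'\subset E$ with $r(\xi,\beta)\le m-1$ whenever $\xi\in S$,
$\beta\in E'$ and $\gamma<\xi<\beta$. Both cases contradict minimality.

So $m=0$, that is, $S\cap\alpha\subset\acc(C_\alpha)$ for $\alpha\in T$. It follows that
$C_\xi=C_{\xi'}\cap\xi$ for $\xi<\xi'$ in $S$. But then $\bigcup_{\xi\in S}C_\xi$ is a thread.
\end{proof}

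Recall that the \emph{pseudoweight} $\psi w(Y)$ is the least infinite cardinal bounding the size of some
family $\mc V$ of open sets with $\{y\}=\bigcap\{V\in\mc V:y\in V\}$ for all $y\in Y$. Thus
$\psi w(\R)=\omega$, and $\psi w(Y)\le|Y|+\omega$ for every $Y$.

Our space $\Sigma$ is a bundle of lines over a set of ordinals, twisted by $r$. It resembles the tangent
bundles of the long line studied by Nyikos \cite{Ny}. Its strips play the part of the sheets in the
construction of Jones \cite{Jo}.

\begin{lemma}\label{l:bundle}
If $\square(\lambda)$ holds, then there is an $\omega$-bounded FCC space $\Sigma$ with distinct points $a,b$
such that $h(a)=h(b)$ whenever $h:\Sigma\to Y$ is continuous and $\psi w(Y)<\lambda$.
\end{lemma}

\begin{proof}
The subspace $\Lambda=\{\xi<\lambda:\cf(\xi)\le\omega\}$ of $\lambda$ is first countable and
$\omega$-bounded, and each $\Lambda_\alpha=\Lambda\cap[0,\alpha]$ is clopen in it. Let
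\[
g(t)=\lfloor t\rfloor+(t-\lfloor t\rfloor)^2\qquad(t\in\R).
\]
This is an increasing homeomorphism of $\R$ which fixes the integers, and its iterates satisfy
$\lim_{m\to\infty}g^m(t)=\lfloor t\rfloor$. With $r$ as in Lemma \ref{l:walk}, define for $\alpha<\lambda$
a permutation of $\Lambda_\alpha\times\R$ by
\[
c_\alpha(\xi,t)=\bigl(\xi,g^{r(\xi,\alpha)}(t)\bigr).
\]
By Lemma \ref{l:walk}(1), if $\alpha\le\alpha'$ then $c_{\alpha'}\circ c_\alpha^{-1}$ is a homeomorphism of
the topological product $\Lambda_\alpha\times\R$. So there is a topology on the set $T=\Lambda\times\R$ in
which each $\Lambda_\alpha\times\R$ is clopen and is mapped by $c_\alpha$ homeomorphically onto that product.

The space $T$ is regular and first countable. Each $\{\xi\}\times\R$ has its usual topology. For an integer
$n$, the set $\Lambda\times\{n\}$ has the topology of $\Lambda$, and the sets $\Lambda\times(-\infty,n)$ and
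$\Lambda\times(n,\infty)$ are open.

Let $\Sigma=T\cup\{a,b\}$, where $T$ is open and the basic neighbourhoods of the new points are
\[
\{a\}\cup(\Lambda\times(-\infty,n))\quad\text{and}\quad\{b\}\cup(\Lambda\times(n,\infty))\qquad(n\in\mathbb Z).
\]
Then $\Sigma$ is regular and first countable. Every countable subset of $\Sigma$ lies in
$(L\times\R)\cup\{a,b\}$ for some $\alpha<\lambda$ and some compact $L\subset\Lambda_\alpha$. This set is compact,
because $c_\alpha$ shows that each $L\times[-n,n]$ is compact. Hence $\Sigma$ is $\omega$-bounded.

Now let $h:\Sigma\to Y$ be continuous, and let $\mc V$ witness that $\psi w(Y)<\lambda$.

\begin{claim}\label{cl:1}
For each $n\in\mathbb Z$ there are $y_n\in Y$ and $\delta_n<\lambda$ with $h(\xi,n)=y_n$ for all
$\xi\in\Lambda\setminus\delta_n$.
\end{claim}

The sets $F_V=\{\xi\in\Lambda:h(\xi,n)\notin V\}$, for $V\in\mc V$, are closed in $\Lambda$. The unbounded ones are
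traces of clubs, and there are fewer than $\lambda$ of them. So some $\delta_n\in\Lambda$ belongs to all the
unbounded $F_V$ and lies above all the bounded ones. Put $y_n=h(\delta_n,n)$. If $y_n\in V\in\mc V$, then
$\delta_n\notin F_V$, so $F_V\subset\delta_n$. The claim follows by the choice of $\mc V$.

\begin{claim}\label{cl:2}
If $n\le t<n+1$, then $h(\xi,t)=y_n$ for all sufficiently large $\xi\in\Lambda$.
\end{claim}

Otherwise, since $|\mc V|<\lambda$, there is $V\in\mc V$ containing $y_n$ for which
$S=\{\xi\in\Lambda\setminus\delta_n:h(\xi,t)\notin V\}$ is unbounded. By Lemma \ref{l:walk}(2) there are $\alpha$
and $\xi_i\in S\cap\alpha$ with $r(\xi_i,\alpha)\to\infty$. We may assume that
$\xi_i\to\beta\in\Lambda_\alpha$. Then $c_\alpha(\xi_i,t)\to(\beta,n)=c_\alpha(\beta,n)$ in the product, so
$(\xi_i,t)\to(\beta,n)$ in $\Sigma$. This is impossible, as $h(\beta,n)=y_n\in V$ while $h(\xi_i,t)\notin V$.

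\smallskip
Choose $\xi\in\Lambda$ so large that $h(\xi,t)=y_{\lfloor t\rfloor}$ for all rational $t$. Letting $t$ increase to
$n+1$ and using that $Y$ is $T_1$, we get $y_{n+1}=y_n$ for every $n$. Since $(\xi,n)$ converges to $b$ as
$n\to\infty$ and to $a$ as $n\to-\infty$, we conclude that $h(a)=h(b)$.
\end{proof}

We can now put the two constructions together.

\begin{theorem}\label{t:exist}
Assume $\square(\lambda)$. Then every FCC space $X_0$ is a closed subspace of an FCC space $X$ which is $Y$-rigid
for all $Y$ with $\psi w(Y)<\lambda$. If $X_0$ is $\omega$-bounded, then so is $X$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:collapse} to the topological sum of $X_0$ and the space of Lemma \ref{l:bundle}. The last
statement holds because $\omega$-boundedness is preserved by products and by Hausdorff continuous images.
\end{proof}

The case $\lambda=\omega_1$ needs no hypothesis, and there $|\Sigma^\omega|=\mathfrak c$. So we obtain the answer
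to Problem C65.

\begin{corollary}\label{c:zfc}
In ZFC there is an $\omega$-bounded $\R$-rigid FCC space of cardinality $\mathfrak c$. Moreover, every FCC space is a
closed subspace of an $\R$-rigid FCC space.
\end{corollary}

By results of Jensen and Todorcevic (see \cite{To}), $\square(\lambda)$ holds for every regular $\lambda>\omega$ that
is not weakly compact in $L$. In particular, in $L$ it holds at all successor cardinals.

\begin{corollary}\label{c:L}
If $\square(\lambda)$ holds for arbitrarily large regular $\lambda$, for instance if $V=L$, then for every space $Y$
there is an $\omega$-bounded $Y$-rigid FCC space. So if some $Y$ admits no $Y$-rigid FCC space, then all
sufficiently large regular cardinals are weakly compact in $L$.
\end{corollary}

Lemma \ref{l:collapse} also preserves separability, which gives one more application.

\begin{corollary}\label{c:sep}
There is a separable $\R$-rigid FCC space if and only if there is a separable FCC space that is not normal.
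\end{corollary}

\begin{proof}
An $\R$-rigid space is not normal. Conversely, the construction of Jones \cite{Jo} turns a regular non-normal space
into a regular space with two points that no continuous real function separates. It preserves separability, first
countability and countable compactness, see \cite[Section 2]{BZ}. Apply Lemma \ref{l:collapse} to the resulting space.
\end{proof}

Nyikos and Vaughan \cite{NV} constructed a separable non-normal FCC space from $\mathfrak t=\omega_1$. So this assumption
alone, and hence CH, yields a separable $\R$-rigid FCC space.

\section{Non-existence of rigid FCC spaces}

In this section we construct a model in which the conclusion of Corollary \ref{c:L} fails. We isolate a covering
principle, derive its topological consequence, and then force it.

\begin{definition}
Let $\mu_0<\theta_0<\mu_1<\theta_1<\cdots$ be infinite cardinals. Then $\Cov$ is the following statement. For every
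open cover $\mc O$ of an FCC space $X$ there is $k<\omega$ such that each subset of $X$ of size less than $\theta_k$ is
covered by fewer than $\mu_k$ members of $\mc O$.
\end{definition}

\begin{theorem}\label{t:embed}
Assume that $\Cov$ holds and that every $\theta_k$ is strongly compact. Put $\mu=\sup_k\mu_k$. Then every FCC space embeds
in a product of regular spaces of weight at most $\mu$.
\end{theorem}

\begin{proof}
Fix an FCC space $X$. For open $U\subset X$, a \emph{$U$-triple} is a triple $(F,W,H)$ such that $F$ and $H$ are closed,
$W$ is open, and $F\subset W\subset H\subset U$.

\begin{claim}\label{cl:triples}
If $A\subset U$ is closed, then there are at most $\mu$ many $U$-triples whose first terms cover $A$.
\end{claim}

By regularity, the interiors of the first terms of $U$-triples cover the FCC space $A$. Let $k$ be given by $\Cov$ for
this cover. For each $s\in[A]^{<\theta_k}$ choose $U$-triples $(F_{s,i},W_{s,i},H_{s,i})$, $i<\mu_k$, with
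$s\subset\bigcup_iF_{s,i}$.

Take a fine $\theta_k$-complete ultrafilter $v$ on $[A]^{<\theta_k}$. For subsets $Z_s$ of $X$ put
\[
\lim\nolimits_s Z_s=\{x\in X:\{s:x\in Z_s\}\in v\}.
\]
This operation preserves inclusions and complements. It also preserves open sets. Indeed, if the $Z_s$ are open and
$x\in\lim_sZ_s$, then by countable completeness a single member of a countable base at $x$ is contained in $Z_s$ for
$v$-many $s$, and so it is contained in $\lim_sZ_s$.

Hence $(\lim_sF_{s,i},\lim_sW_{s,i},\lim_sH_{s,i})$ is a $U$-triple for each $i<\mu_k$. Every $x\in A$ belongs to $v$-many
$s$. Since $\mu_k<\theta_k$, there is one $i$ with $x\in F_{s,i}$ for $v$-many $s$. This proves the claim.

\smallskip
Call an open set \emph{good} if it is a union of at most $\mu$ closed sets.

\begin{claim}\label{cl:good}
If $A$ is closed, $U$ is open and $A\subset U$, then there is a good set $V$ with $A\subset V\subset U$.
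\end{claim}

Apply Claim \ref{cl:triples} to $A$, then to the third term of each triple obtained, and so on, $\omega$ times. This
produces at most $\mu$ triples. The union of their second terms equals the union of their third terms, and it is the
required set.

\smallskip
Let $V$ be good. By Claim \ref{cl:triples}, it is covered by the first terms of at most $\mu$ many $V$-triples. For each
such triple $(F,W,H)$, Claim \ref{cl:good} gives good sets $V',V''$ with
\[
F\subset V'\subset W\quad\text{and}\quad X\setminus V\subset V''\subset X\setminus H.
\]
Note that $V'\cap V''=\emptyset$. Closing off, we see that any good set $V_0$ belongs to a family $\mc U$ of at most $\mu$
good sets with the following property:
\begin{quote}
if $x\in V\in\mc U$, then there are disjoint $V',V''\in\mc U$ with $x\in V'$ and $X\setminus V\subset V''$.
\end{quote}
In the topology with subbase $\mc U$, every point therefore has a base of closed neighbourhoods. Identifying the points
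that $\mc U$ does not distinguish, we obtain a regular space of weight at most $\mu$. The natural map from $X$ to this space
is continuous, and $V_0$ is the preimage of an open set.

By Claim \ref{cl:good} the good sets form a base of $X$. So these maps separate points from closed sets, and their diagonal
is an embedding.
\end{proof}

We turn to the forcing. It is of diagonal Prikry type, except that at each level it chooses an $\omega$-sequence of points
instead of a single point.

\begin{definition}\label{d:Q}
A sequence $\vec u=\seq{u_k:k<\omega}$ is \emph{sparse} if each $u_k$ is a countably complete ultrafilter on an infinite set
$S_k$ and is closed under intersections of size $2^{2^{|S_l|}}$ for all $l<k$.

Given such a sequence, let $\mc F_k$ be the filter on $S_k^{\omega}$ generated by the sets
\[
[\Gamma]=\{\sigma\in S_k^\omega:\sigma(n)\in\Gamma(\sigma\restriction n)\text{ for almost all }n\},
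\]
where $\Gamma:S_k^{<\omega}\to u_k$.

A condition $p$ of the poset $\Q(\vec u)$ consists of a \emph{stem} $t^p\in\prod_{k<m}S_k^\omega$, for some $m=|t^p|<\omega$,
and sets $A^p_k\in\mc F_k$ for $k\ge m$. We let $q\le p$ if $t^q$ extends $t^p$, $t^q(k)\in A^p_k$ for $|t^p|\le k<|t^q|$, and
$A^q_k\subset A^p_k$ for $k\ge|t^q|$.
\end{definition}

Each $[\Gamma]$ is non-empty. Intersecting functions $\Gamma$ pointwise shows that $\mc F_k$ is a proper filter and is at least as
complete as $u_k$. In particular, countably many conditions with a common stem have a lower bound with that stem.

We also need a diagonal intersection property. If $B\in u_k$ and $A_s\in\mc F_k$ for $s\in B$, then
\begin{equation}\label{e:diag}
\begin{split}
\{\sigma:{}&\sigma(n)\in B\text{ for almost all }n,\text{ and}\\
&\sigma\in A_{\sigma(n)}\text{ for all $n$ with }\sigma(n)\in B\}\in\mc F_k.
\end{split}
\end{equation}
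To see this, take $[\Gamma_s]\subset A_s$ for $s\in B$, and let $\Gamma(\tau)$ be the intersection of $B$ with the finitely many sets
$\Gamma_s(\tau)$ for $s\in B\cap\operatorname{ran}\tau$. Then $[\Gamma]$ is contained in the set in \eqref{e:diag}.

The union of the stems in a generic filter is a sequence $\seq{\sigma_k:k<\omega}$ with $\sigma_k\in S_k^\omega$. By density, for
every ground model sequence of sets $D_k\in u_k$,
\begin{equation}\label{e:gen}
\text{for almost all $k$ we have $\sigma_k(n)\in D_k$ for almost all $n$.}
\end{equation}
In spite of this, the next lemma shows that sets which catch the generic sequences cannot avoid the functions of the ground model.

\begin{lemma}\label{l:hit}
Let $\vec u$ be sparse and let $\dot E_k$ be $\Q(\vec u)$-names for subsets of $S_k$. Suppose it is forced that, for infinitely many
$k$, the set $\{n:\dot\sigma_k(n)\in\dot E_k\}$ is infinite. Then there are $B_k\in u_k$ such that for every $f\in\prod_kB_k$ in the
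ground model,
\[
\Vdash f(k)\in\dot E_k\text{ for infinitely many }k.
\]
\end{lemma}

\begin{proof}
For a stem $t$ and $k\ge|t|$, let $N(t,k)$ be the set of those $s\in S_k$ for which some condition with stem $t$ forces
$s\notin\dot E_k$.

\begin{claim}
If $N(t,k)\in u_k$, then some condition $p$ with stem $t$ forces that $\{n:\dot\sigma_k(n)\in\dot E_k\}$ is finite.
\end{claim}

For $s\in N(t,k)$ fix a witnessing condition $p_s$. There are at most $2^{2^{|S_l|}}$ subsets of $S_l^\omega$. So by sparseness there is
$B\in u_k$, $B\subset N(t,k)$, such that for $|t|\le l<k$ the set $A_l^{p_s}$ is the same for all $s\in B$. Define $p$, with stem $t$, as follows.
\begin{itemize}
\item For $|t|\le l<k$, let $A^p_l$ be this common value.
\item Let $A^p_k$ be the set in \eqref{e:diag} for $B$ and $A_s=A_k^{p_s}$.
\item For $l>k$, let $A^p_l=\bigcap_{s\in B}A_l^{p_s}$, which is in $\mc F_l$ by sparseness.
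\end{itemize}
Suppose that $q\le p$ and $|t^q|>k$, and put $\sigma=t^q(k)$. For almost all $n$ we have $\sigma(n)\in B$. For each such $n$ we have
$q\le p_{\sigma(n)}$, so $q$ forces $\sigma(n)\notin\dot E_k$. As these $q$ are dense below $p$, the claim follows.

\smallskip
Consequently, for each $t$ there are infinitely many $k$ with $N(t,k)\notin u_k$. For otherwise a common lower bound of the conditions given
by the claim would contradict our hypothesis. Put
\[
B_k=S_k\setminus\bigcup\{N(t,k):|t|\le k\text{ and }N(t,k)\notin u_k\}.
\]
A stem of length at most $k$ involves only the sets $S_l^\omega$ with $l<k$, so $B_k\in u_k$ by sparseness.

Let $f\in\prod_kB_k$ and let $p$ be any condition. For each of the infinitely many $k$ with $N(t^p,k)\notin u_k$ we have $f(k)\notin N(t^p,k)$,
so some extension of $p$ forces $f(k)\in\dot E_k$. The lemma follows by density.
\end{proof}

We shall force with a small copy of a large sparse sequence. The copy is supplied by the following lemma.

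\begin{lemma}\label{l:reflect}
Let $\kappa$ be supercompact and let $\vec u$ be a sparse sequence on sets $S_k$. Suppose that $\Phi\subset\prod_kS_k$ meets $\prod_kB_k$ whenever
$B_k\in u_k$ for all $k$. Suppose also that sets $D_k(f)\in u_k$ are given for $f\in\Phi$ and $k<\omega$.

Then there are a sparse sequence $\seq{\bar u_k:k<\omega}\in V_\kappa$, on sets $\bar S_k$, and maps $\pi_k:\bar S_k\to S_k$ with the following
property. For any choice of $\bar B_k\in\bar u_k$ there is $\bar f\in\prod_k\bar B_k$ such that $f=\seq{\pi_k(\bar f(k)):k<\omega}$ belongs to $\Phi$
and $\pi_k^{-1}[D_k(f)]\in\bar u_k$ for all $k$.
\end{lemma}

\begin{proof}
Take a limit ordinal $\eta>\kappa$ such that $V_\eta$ contains all the given objects. Let $j:V\to M$ be an elementary embedding with critical point
$\kappa$ such that $j(\kappa)>\eta$ and $M$ is closed under sequences of length $|V_\eta|$.

In $M$, the sequence $\vec u$ is sparse and has rank less than $j(\kappa)$. Together with the maps $j\restriction S_k$, it witnesses in $M$ the conclusion
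of the lemma for $j(\kappa)$, $j(\seq{S_k:k<\omega})$, $j(\Phi)$ and $j(D)$. Indeed, given $B_k\in u_k$, choose $\bar f\in\Phi\cap\prod_kB_k$. Then
$\seq{j(\bar f(k)):k<\omega}=j(\bar f)\in j(\Phi)$, and the preimage of $j(D)_k(j(\bar f))=j(D_k(\bar f))$ under $j\restriction S_k$ is $D_k(\bar f)\in u_k$.
Now use elementarity.
\end{proof}

In the proof of the next theorem we assume that every small poset has a counterexample, and then use reflection to find a poset that refutes its own. Hayut
\cite{Ha} and Eskew and Hayut \cite{EH} argue in this way to force Chang's conjecture for $\aleph_\omega$. That conjecture was used by Juh\'asz, Shelah and
Soukup \cite{JShS} to bound the size of locally countable $\omega$-bounded spaces. Our spaces need not be $\omega$-bounded, and Lemma \ref{l:hit} is what
allows us to manage with convergent subsequences.

\begin{theorem}\label{t:force}
Let $\kappa$ be supercompact and let $\kappa<\mu_0<\theta_0<\mu_1<\theta_1<\cdots$, where the $\mu_k$ and $\theta_k$ are strongly compact. Then some poset in
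$V_\kappa$ forces $\Cov$.
\end{theorem}

\begin{proof}
Suppose not. Since we may restrict a poset below any condition, every poset $P\in V_\kappa$ then forces that $\Cov$ fails.

In $V$, let $u_k$ be a fine $\mu_k$-complete ultrafilter on $S_k=[\theta_k]^{<\mu_k}$. All the $\mu_k$ and $\theta_k$ are inaccessible, so $|S_k|=\theta_k$ and
$\vec u$ is sparse. These cardinals remain inaccessible after forcing with any $P\in V_\kappa$. Below, $S_k$ always denotes the set computed in $V$.

\smallskip
\emph{Choosing names.} Work for a moment in an extension by some $P\in V_\kappa$, and let $X$ and $\mc O$ be a counterexample to $\Cov$. For each $k$ there is
$A_k\subset X$ of size less than $\theta_k$ that is not covered by fewer than $\mu_k$ members of $\mc O$. List the traces of the members of $\mc O$ on $A_k$ as
$\{R_\xi:\xi<\theta_k\}$, allowing repetitions. For $s\in S_k$ choose
\[
\varphi_k(s)\in A_k\setminus\bigcup_{\xi\in s}R_\xi .
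\]
Let $f\in V\cap\prod_kS_k$. By sequential compactness there are an infinite $J_f\subset\omega$ and $z_f\in X$ such that
\begin{equation}\label{e:conv}
\seq{\varphi_k(f(k)):k\in J_f}\text{ converges to }z_f.
\end{equation}
Choose $O_f\in\mc O$ containing $z_f$. By the choice of $\varphi_k$, there is $\xi_{f,k}<\theta_k$ such that $\varphi_k(s)\notin O_f$ whenever $\xi_{f,k}\in s\in S_k$.

Back in $V$, fix for each $P\in V_\kappa$ names for all these objects, forced by every condition to have the stated properties. For $J_f$ we take a nice name
$\dot J_{P,f}\in V_\kappa$.

Given $f$ and $k$, at most $\kappa$ ordinals are forced to equal $\xi_{f,k}$ by some condition in some $P\in V_\kappa$. Let $D_k(f)$ consist of the $s\in S_k$ that
contain all of these ordinals. Then $D_k(f)\in u_k$, and every $P\in V_\kappa$ forces that
\begin{equation}\label{e:miss}
\varphi_k[D_k(f)]\cap O_f=\emptyset.
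\end{equation}

The map $f\mapsto\seq{\dot J_{P,f}:P\in V_\kappa}$ takes at most $2^\kappa<\mu_0$ values. Hence it is constant on a set $\Phi$ which meets $\prod_kB_k$ whenever
$B_k\in u_k$ for all $k$. Indeed, if each of its fibres missed such a product, then the intersection of these products would be empty, although all the $u_k$ are
$\mu_0$-complete.

Let $\bar u_k$, $\bar S_k$ and $\pi_k$ be given by Lemma \ref{l:reflect}, and put
\[
P=\Q(\seq{\bar u_k:k<\omega})\in V_\kappa.
\]

\smallskip
\emph{Refuting the counterexample for $P$.} Work in an extension by $P$, with generic sequence $\seq{\sigma_k:k<\omega}$, and interpret the names chosen for $P$. The
sets $J_f$ for $f\in\Phi$ are all equal, say to $J$. Put $\psi_k=\varphi_k\circ\pi_k:\bar S_k\to X$.

Let $y_k$ be a cluster point of the sequence $\seq{\psi_k(\sigma_k(n)):n<\omega}$. Choose an infinite $I\subset J$ such that $\seq{y_k:k\in I}$ converges to a point $x$,
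and let $\{U_m:m<\omega\}$ be a base of open neighbourhoods of $x$. Put
\[
E^m_k=\psi_k^{-1}[U_m]\ \text{ if }k\in I,\qquad E^m_k=\emptyset\ \text{ if }k\notin I.
\]
For each $m$ and almost all $k\in I$ we have $y_k\in U_m$, and so $\sigma_k(n)\in E^m_k$ for infinitely many $n$.

These choices can be made in every extension by $P$. So there are names for them such that, for each $m$, Lemma \ref{l:hit} applies in $V$ to
$\seq{\dot E^m_k:k<\omega}$. Let $\bar B_k\in\bar u_k$ be the intersection over $m$ of the sets that it provides. For these $\bar B_k$ take $\bar f$ and $f\in\Phi$ as in
Lemma \ref{l:reflect}.

In the extension, for each $m$ there are infinitely many $k\in I$ with
\[
\varphi_k(f(k))=\psi_k(\bar f(k))\in U_m.
\]
Since $I\subset J=J_f$ and $X$ is Hausdorff, \eqref{e:conv} gives $x=z_f\in O_f$. Therefore $y_k\in O_f$ for almost all $k\in I$.

On the other hand, the sequence of sets $\pi_k^{-1}[D_k(f)]\in\bar u_k$ lies in $V$. By \eqref{e:gen} and \eqref{e:miss}, for almost all $k$ we have
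$\psi_k(\sigma_k(n))\notin O_f$ for almost all $n$. As $O_f$ is open, $y_k\notin O_f$ for almost all $k$. This is a contradiction.
\end{proof}

It remains to combine the two theorems of this section.

\begin{corollary}\label{c:no}
Suppose that there is a supercompact cardinal with infinitely many strongly compact cardinals above it. Then in some generic extension there is a regular space $Y$ such
that every FCC space embeds in a power of $Y$. In particular, no FCC space is $Y$-rigid there.
\end{corollary}

\begin{proof}
Force with the poset of Theorem \ref{t:force}. By the L\'evy--Solovay theorem \cite{LS}, a strongly compact cardinal remains so after forcing with a poset of smaller size.
So Theorem \ref{t:embed} applies in the extension. Let $Y$ be the topological sum of a set of representatives of the homeomorphism types of regular spaces of weight at most $\mu$.
\end{proof}

By Corollaries \ref{c:L} and \ref{c:no}, the first countable version of Problem C66 is independent of ZFC, provided that the existence of infinitely many supercompact cardinals
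is consistent.

\section{Problems}

We close with three questions suggested by the results above.

\begin{problem}
What is the consistency strength of the existence of a Hausdorff space $Y$ for which there is no $Y$-rigid FCC space?
\end{problem}

\begin{problem}
Does ZFC prove that there is a $Y$-rigid FCC space for every Hausdorff space $Y$ of cardinality at most $\mathfrak c$?
\end{problem}

\begin{problem}
If there is a separable FCC space that is not compact, must there be a separable $\R$-rigid one?
\end{problem}

\end{document}
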